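# Traces of random matrices over finite fields, by counting matrix–vector pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorodetsky and Rodgers proved that the traces of powers of a random matrix in $\mathrm{GL}(n,q)$ or $\mathrm U(n,q)$ equidistribute at a rate exponential in $n^2$. We give a short proof of both theorems, with the same constants or better ones. Counting pairs (matrix, vector) gives a recursion for the law of the characteristic polynomial, and the triangle inequality turns this recursion into the estimate. No conjugacy classes are used, and no formula for the number of matrices with a given characteristic polynomial.

## 1. Introduction

Let $q$ be a power of a prime $p$, and let $\mathrm U(n,q)=\{M\in \mathrm{GL}(n,q^2):M\bar M^{t}=I\}$, where $\bar z=z^q$. Fix integers $1\le m_1<\dots<m_k=d$ prime to $p$, and put
$$X(M)=(\operatorname{Tr}M^{m_1},\dots,\operatorname{Tr}M^{m_k}),\qquad \theta=1+\frac1{q-1}.$$
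The following are Theorems 1.1 and 1.2 of [GR].

**Theorem 1 (Gorodetsky–Rodgers).**

(a) *If $M$ is uniform in $\mathrm{GL}(n,q)$ and $\mathbf z\in\mathbb F_q^k$, then*
$$\bigl|\mathbb P(X(M)=\mathbf z)-q^{-k}\bigr|\le q^{-\frac{n^2}{2d}}\,\theta^n\binom{n+d-1}{n}.$$

(b) *If $M$ is uniform in $\mathrm U(n,q)$ and $\mathbf z\in\mathbb F_{q^2}^k$, then*
$$\bigl|\mathbb P(X(M)=\mathbf z)-q^{-2k}\bigr|\le q^{-\frac{n^2}{4d}+\frac n2}\,\theta^n\binom{n+2d-1}{n}.$$

### Previous work

The proof in [GR] starts from exact formulas for the number of matrices with a given characteristic polynomial. These are due to Reiner [Re] and Gerstenhaber [Ge] for $\mathrm{GL}$, and to Fulman [Fu] for $\mathrm U$. Fulman's formula rests on Wall's description of the conjugacy classes [Wa].

Gorodetsky and Rodgers twist these formulas by Hayes characters. They use Euler products and $q$-series identities to obtain infinite products of $L$-functions, and then estimate the coefficients in terms of the zeros. For (a) they use Weil's Riemann hypothesis.

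Later work treats very high powers (Gorodetsky and Kovaleva [GK]) and local fields (Pirani [Pi]). Both papers rely on the same counting formulas or on [GR]. I know of no other proof of Theorem 1.

### What is new

We treat the two groups together, with the following notation.

| $G_n$ | $K$ | $\varepsilon$ | $D$ | $C=\frac{q-\varepsilon}{q-1}$ |
|---|---|---|---|---|
| $\mathrm{GL}(n,q)$ | $\mathbb F_q$ | $+1$ | $d$ | $1$ |
| $\mathrm U(n,q)$ | $\mathbb F_{q^2}$ | $-1$ | $2d$ | $\frac{q+1}{q-1}$ |

**Theorem 2.** *Let $d\ge1$ be any integer and let $M$ be uniform in $G_n$. Let $\Delta_n$ be the total variation distance between the joint law of the coefficients of $t,\dots,t^d$ in $\det(1-tM)$ and the uniform law on $K^d$. Then*
$$\Delta_n\le C^{\lfloor n/D\rfloor}\,q^{-\frac{n^2}{2D}+\frac n2}.$$
*For $d=m_k$, the same bound holds for the total variation distance between the law of $X(M)$ and the uniform law on $K^k$.*

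In the unitary case $C\le\theta^2$ and $D\ge2$, so $C^{\lfloor n/D\rfloor}\le\theta^n$. Thus **Theorem 2 implies Theorem 1(b)**. It also removes the binomial coefficient, and it bounds total variation rather than a single probability.

For $\mathrm{GL}(n,q)$, Theorem 2 gives the clean bound $q^{-n(n-d)/(2d)}$, which exceeds the bound in Theorem 1(a) by a factor of at most $q^{n/2}$. Section 4 removes this factor using Weil's theorem, and so proves Theorem 1(a) exactly as stated.

Everything follows from one recursion, Proposition 3. Its statement is known: in [GR, §§3.6, 5.8] it is deduced from the counting formulas and used for a different estimate, on very short intervals (see also [GK, §2.3]). The contribution here is to prove the recursion directly by a double count, and to observe that a few lines of induction then give the $n^2$ rate. In the unitary case the key step is to weight each vector by an additive character of its norm.

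The ingredients are classical. Splitting off a cyclic subspace is Krylov's method for computing characteristic polynomials. Combining Witt's theorem with orbit counting is familiar from moment computations of Cohen–Lenstra type, for example [LST, §8].

### Results used without proof

For $\mathrm{GL}(n,q)$, the proof of Theorem 2 uses only linear algebra. For $\mathrm U(n,q)$ it also uses two textbook facts about Hermitian spaces over $\mathbb F_{q^2}$, valid in every characteristic [Ta, Chapters 7 and 10].

* Nondegenerate Hermitian spaces of the same dimension are isometric.
* (Witt's theorem.) Every bijective isometry between two subspaces of a nondegenerate Hermitian space $V$ extends to an isometry of $V$. The subspaces may be degenerate.

Weil's theorem is stated in Section 4 and is used only there.

## 2. The recursion

Let $\mathcal M$ be the set of monic polynomials in $K[T]$ with nonzero constant term. In the linear case put $\mathcal S=\mathcal M$.

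In the unitary case, for $f=\sum_{i=0}^j c_iT^{j-i}\in\mathcal M$ of degree $j$, put
$$\tilde f=\bar c_j^{\,-1}\sum_{i=0}^j\bar c_iT^i,$$
and let $\mathcal S=\{f\in\mathcal M:\tilde f=f\}$. The roots of $\tilde f$ are the $\alpha^{-q}$, where $\alpha$ runs over the roots of $f$. The map $f\mapsto\tilde f$ is a multiplicative involution.

In both cases the characteristic polynomial $f_M$ of any $M\in G_n$ lies in $\mathcal S$. For $f\in\mathcal S$ of degree $n$, let $P(f)$ be the proportion of $M\in G_n$ with $f_M=f$. In particular $P(1)=1$. We read $P(f/g)$ as $0$ when $g\nmid f$.

**Proposition 3.** *For $f\in\mathcal S$ of degree $n$,*
$$(\varepsilon q)^nP(f)=\sum_{\substack{g,h\in\mathcal S\\ gh=f}}\varepsilon^{\deg g}P(h).$$

Write $G=G_n$ and $V=K^n$. We count the pairs $(M,v)\in G\times V$ with $f_M=f$. The *order* of a pair is the monic polynomial $c$ of least degree with $c(M)v=0$. It lies in $\mathcal M$.

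### Proof for $\mathrm{GL}(n,q)$

Fix $c\in\mathcal M$ of degree at most $n$, and let $W=K[T]/(c)$. The rule $\iota(x)=x(M)v$ identifies the pairs of order $c$ with the pairs $(M,\iota)$ in which $\iota:W\to V$ is a linear injection and
$$M\iota=\iota T. \tag{1}$$

The group $G$ acts transitively on these injections, and $\iota T$ is one of them. So for each $\iota$, the solutions $M$ of (1) form a coset of the stabilizer $G_\iota$. There are $|G|/|G_\iota|$ injections, and hence exactly $|G|$ pairs of order $c$.

Fix $\iota$ and identify $W$ with its image. The homomorphism $G_\iota\to\mathrm{GL}(V/W)$ is onto. Hence, as $M$ runs through the coset, the induced map $M'$ on $V/W$ is uniformly distributed in $\mathrm{GL}(V/W)$. Since $f_M=c\,f_{M'}$, exactly $|G|P(f/c)$ pairs of order $c$ have $f_M=f$.

The total number of pairs with $f_M=f$ is $q^n|G|P(f)$. Summing over $c$ gives the proposition. ∎

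### Proof for $\mathrm U(n,q)$

Now $G$ is the isometry group of $\langle v,w\rangle=\sum v_i\bar w_i$. We repeat the count, keeping track of the form on the subspace generated by $v$.

Extend the bar to $\Lambda=K[T,T^{-1}]$ by $\bar T=T^{-1}$. Every nonzero ideal of $\Lambda$ has a unique generator in $\mathcal M$, and the bar sends $(c)$ to $(\tilde c)$.

A *Hermitian functional* is a $K$-linear map $s:\Lambda\to K$ that satisfies $s(\bar x)=\overline{s(x)}$ and vanishes on some nonzero ideal. The largest ideal on which $s$ vanishes is the radical of the Hermitian form $s(x\bar y)$. It is stable under the bar, so it equals $(b)$ for a unique $b\in\mathcal S$. We call $b$ the *conductor* of $s$.

A pair $(M,v)$ of order $c$ defines a Hermitian functional $s(x)=\langle x(M)v,v\rangle$, and
$$\langle x(M)v,\,y(M)v\rangle=s(x\bar y).$$
Since $s$ vanishes on $(c)$, we have $c=ab$, where $b$ is the conductor of $s$ and $a\in\mathcal M$. We call $(a,s)$ the *type* of the pair.

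**Step 1: counting pairs of one type.** *Let $a\in\mathcal M$, and let $s$ be a Hermitian functional of conductor $b$. Then exactly $|G|\,P\bigl(f/(a\tilde ab)\bigr)$ pairs of type $(a,s)$ have $f_M=f$.*

Give $W=\Lambda/(ab)$ the form $s(x\bar y)$. Its radical is $R=(b)/(ab)\cong\Lambda/(a)$. Multiplication by $T$ is an isometry, with characteristic polynomial $ab$ on $W$ and $a$ on $R$. The pairs of type $(a,s)$ correspond to the solutions $(M,\iota)$ of (1) in which $\iota:W\to V$ is an isometric injection.

Given a solution, identify $W$ with its image. Then $M$ preserves the flag $R\subseteq W^\perp\subseteq V$, and it induces an isometry $M'$ of the nondegenerate space $W^\perp/R$. The form pairs $V/W^\perp$ perfectly with $W$, so $M$ has characteristic polynomial $\widetilde{ab}=\tilde ab$ on $V/W^\perp$. Therefore
$$f_M=a\tilde ab\,f_{M'}. \tag{2}$$

If $\deg(a\tilde ab)>n$, then (2) shows that there are no solutions, as claimed. Otherwise an isometric injection exists. Indeed, $W$ is the orthogonal sum of $R$ and a nondegenerate space of dimension $\deg b$, and $R$ embeds in a sum of $\deg a$ hyperbolic planes. So $W$ embeds in a nondegenerate space of dimension $2\deg a+\deg b\le n$, and hence in $V$.

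By Witt's theorem, $G$ is transitive on the isometric injections. As before, there are therefore exactly $|G|$ solutions, and for fixed $\iota$ the matrix $M$ runs through a coset of $G_\iota$.

The homomorphism $G_\iota\to\mathrm U(W^\perp/R)$ is onto. To see this, write $W^\perp=R\oplus Y$. Then $Y$ is nondegenerate, and every isometry of $Y$ extends by the identity on $Y^\perp\supseteq W$. So $M'$ is uniformly distributed, and (2) gives the claim.

**Step 2: summing with a weight.** Let $\psi$ be a nontrivial additive character of $\mathbb F_q$. The norm $z\mapsto z\bar z$ takes each value in $\mathbb F_q^\times$ exactly $q+1$ times. Hence $\sum_{z\in K}\psi(z\bar z)=1-(q+1)=-q$, and
$$\sum_{v\in V}\psi(\langle v,v\rangle)=(-q)^n.$$

Sum the weight $\psi(\langle v,v\rangle)=\psi(s(1))$ over all pairs with $f_M=f$, and divide by $|G|$. By Step 1,
$$(-q)^nP(f)=(\sigma*r*P)(f). \tag{3}$$
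Here $*$ is Dirichlet convolution on the monoid $\mathcal S$, and
$$\sigma(b)=\sum_{s\text{ of conductor }b}\psi(s(1)),\qquad r(g)=\#\{a\in\mathcal M:a\tilde a=g\}.$$

**Step 3: evaluating $\sigma*r$.** On $\mathcal S$, let $\mathbf 1$ be the constant function $1$, let $\delta$ be the indicator of the polynomial $1$, and let $\lambda(g)=(-1)^{\deg g}$. We show that
$$\sigma*\mathbf 1=\delta\qquad\text{and}\qquad r=\mathbf 1*\lambda.$$
These are analogues of the evaluation of a Ramanujan sum and of Jacobi's two-square theorem. They give $\sigma*r=\lambda$, which turns (3) into the proposition.

For the first identity, $(\sigma*\mathbf 1)(g)$ is the sum of $\psi(s(1))$ over the finite $\mathbb F_q$-vector space of Hermitian functionals vanishing on $(g)$. If $g=1$, this space is zero and the sum is $1$. If $g\ne1$, choose a $K$-linear map $\phi:\Lambda\to K$ that vanishes on $(g)$ and has $\phi(1)+\overline{\phi(1)}=1$. Then $s(x)=\phi(x)+\overline{\phi(\bar x)}$ lies in the space and has $s(1)=1$. So $s\mapsto\psi(s(1))$ is a nontrivial character, and the sum is $0$.

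For the second identity, identify a polynomial with its multiset of roots, and let $\tau(\alpha)=\alpha^{-q}$. Then $\mathcal S$ consists of the finite $\tau$-invariant multisets, and $\mathcal M$ of the finite $\tau^2$-invariant ones. Both sides of the identity factor over the $\tau$-orbits. So let $g$ be a single orbit of length $l$, taken with multiplicity $e$. Then $(\mathbf 1*\lambda)(g)=\sum_{i=0}^e(-1)^{il}$.

* If $l$ is even, the orbit splits into two $\tau^2$-orbits exchanged by $\tau$, so $r(g)=e+1$.
* If $l$ is odd, it is a single $\tau^2$-orbit, so $r(g)=1$ for even $e$ and $r(g)=0$ for odd $e$.

In both cases the two sides agree. ∎

## 3. Proof of Theorem 2 and Theorem 1(b)

Let $H$ be the multiplicative group of polynomials $1+c_1t+\dots+c_dt^d$ over $K$, taken modulo $t^{d+1}$. The map
$$f\mapsto[f]=t^{\deg f}f(1/t)\in H$$
is multiplicative on $\mathcal M$, and $[f_M]=\det(1-tM)$. In the group algebra $\mathbb C[H]$, put
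$$\mu_n=\sum_{\substack{f\in\mathcal S\\ \deg f=n}}P(f)\,[f],\qquad N_j=\sum_{\substack{g\in\mathcal S\\ \deg g=j}}[g],\qquad \omega=\frac1{|H|}\sum_{h\in H}h.$$
Then $\Delta_n=\frac12\|\mu_n-\omega\|_1$, and Proposition 3 gives
$$(\varepsilon q)^n\mu_n=\sum_{j=0}^n\varepsilon^jN_j\,\mu_{n-j}. \tag{4}$$

**Lemma 4.** *For $j\ge1$ we have $\|N_j\|_1=(q-\varepsilon)q^{j-1}$. For $j>D$, the element $N_j$ is a scalar multiple of $\omega$.*

*Proof.* Write $g=T^j+c_1T^{j-1}+\dots+c_j$. In the linear case the only condition on $g$ is $c_j\ne0$, and both claims are clear.

In the unitary case the conditions are $c_j\bar c_j=1$ and $c_{j-i}=c_j\bar c_i$ for $1\le i\le j/2$. There are $q+1$ choices for $c_j$, and the $c_i$ with $1\le i<j/2$ are free. If $j$ is even, there are $q$ choices for $c_{j/2}$. The remaining coefficients are then determined. This gives the count, and shows that $c_1,\dots,c_d$ are equidistributed when $j>2d$. ∎

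Multiply (4) by $1-\omega$. This kills the terms with $j>D$ and replaces each $\mu_i$ by $\mu_i-\omega$. Since $N_0=1$, we get for $n\ge D$
$$\bigl((\varepsilon q)^n-1\bigr)(\mu_n-\omega)=\sum_{j=1}^D\varepsilon^jN_j\,(\mu_{n-j}-\omega).$$

Put $\Delta^*_n=\sup_{i\ge n}\Delta_i\le1$. By Lemma 4, $\sum_{j=1}^D\|N_j\|_1=C(q^D-1)$. The triangle inequality therefore gives
$$\Delta_n\le C\,\frac{q^D-1}{q^n-1}\,\Delta^*_{n-D}\le C\,q^{D-n}\Delta^*_{n-D}.$$
The right side is nonincreasing in $n$, so
$$\Delta^*_n\le C\,q^{D-n}\Delta^*_{n-D}\qquad(n\ge D).$$

The function $w(n)=n(n-D)/(2D)$ satisfies $w(n)\le0$ for $0\le n<D$, and $w(n)-w(n-D)=n-D$. By induction,
$$\Delta_n^*\le C^{\lfloor n/D\rfloor}q^{-w(n)}.$$
This is the first assertion of Theorem 2.

To pass to traces, let $\pi(h)\in K^k$ list the coefficients of $t^{m_1},\dots,t^{m_k}$ in $-t\,h'(t)/h(t)$. Then $\pi:H\to K^k$ is a homomorphism. Factoring $\det(1-tM)$ over the eigenvalues of $M$ shows that $\pi([f_M])=X(M)$.

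For $h=1-zt^{m_i}$ we have $-th'/h=m_izt^{m_i}+(\text{higher terms})$, and $m_i\ne0$ in $K$. So $\pi$ is onto, by triangularity, and it sends the uniform law to the uniform law. Applying a map cannot increase total variation distance. This proves Theorem 2, and with it Theorem 1(b). ∎

## 4. Proof of Theorem 1(a)

Let $G_n=\mathrm{GL}(n,q)$. To save the last factor $q^{n/2}$, we use the same standard input as [GR].

**Weil's theorem** ([We]; see [Ro, Chapters 4 and 9]). *If $\chi$ is a nonprincipal Dirichlet character of $\mathbb F_q[t]$, then $\sum_{h\text{ monic}}\chi(h)u^{\deg h}$ is a polynomial whose inverse roots have absolute value at most $\sqrt q$.*

Let $\chi$ be a nontrivial character of $H$, extended linearly to $\mathbb C[H]$. Consider the formal power series
$$F(u)=\sum_{n\ge0}\chi(\mu_n)u^n,\qquad L(u)=\sum_{j\ge0}\chi(N_j)u^j.$$

We may regard $\chi$ as a Dirichlet character modulo $t^{d+1}$ that is trivial on constants. Its $L$-function is $L(u)$, because $g\mapsto t^{\deg g}g(1/t)/g(0)$ is a degree-preserving bijection from $\mathcal M$ to the monic polynomials prime to $t$. By Lemma 4 and Weil's theorem,
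$$L(u)=\prod_{i=1}^d(1-\gamma_iu),\qquad|\gamma_i|\le\sqrt q,$$
where some $\gamma_i$ may be zero.

Equation (4) says that $F(qu)=L(u)F(u)$. Together with $F(0)=1$, this determines $F$ one coefficient at a time. Euler's series
$$E(u)=\sum_{j\ge0}\frac{(-u)^j}{(q-1)(q^2-1)\cdots(q^j-1)}$$
satisfies $E(qu)=(1-u)E(u)$, as one sees by comparing coefficients. Hence $F(u)=\prod_{i=1}^dE(\gamma_iu)$.

We finish with the estimate used in [GR, §3.3]. Since $q^l-1\ge q^l/\theta$ for $l\ge1$, the coefficient of $u^j$ in $E(\gamma_iu)$ has absolute value at most $\theta^jq^{-j^2/2}$. If $n_1+\dots+n_d=n$, then $\sum n_i^2\ge n^2/d$ by Cauchy–Schwarz. Therefore
$$|\chi(\mu_n)|\le\theta^n\sum_{\substack{n_1+\dots+n_d=n\\ n_i\ge0}}q^{-(n_1^2+\dots+n_d^2)/2}\le\theta^n\binom{n+d-1}{n}q^{-\frac{n^2}{2d}}. \tag{5}$$

Fourier inversion on $\mathbb F_q^k$ gives
$$\mathbb P(X(M)=\mathbf z)-q^{-k}=q^{-k}\sum_{\eta\ne1}\overline{\eta(\mathbf z)}\,(\eta\circ\pi)(\mu_n),$$
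where $\eta$ runs over the nontrivial characters of $\mathbb F_q^k$. Each $\eta\circ\pi$ is a nontrivial character of $H$, because $\pi$ is onto. So (5) proves Theorem 1(a). ∎

**Remark.** The short-interval bounds of [GR] with rate exponential in $n^2$ also follow, for both groups. For $\mathrm{GL}(n,q)$, which is [GR, Theorem 1.3], apply (5) and Fourier inversion on $H$ itself. For $\mathrm U(n,q)$, apply Theorem 2. The analogues for other classical groups in the later sections of [GR] are not treated here.
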